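\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newenvironment{pf}[1][Proof]{\par\medskip\noindent\textbf{#1}\ }%
  {\qquad$\Box$\par\medskip}

\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Asymptotics for incidence matrices: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cameron, Prellberg and Stark determined the asymptotic number of zero-one
matrices which have $n$ ones and in which every row and column is non-zero.
We give a short, self-contained proof of their formula. After normalisation,
the number of matrices is exactly the expectation of a bounded function of
two gamma random variables, and the law of large numbers gives the limit.
\end{abstract}

\section{Introduction}

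This note concerns one question: \textit{In how many ways can $n$ ones be
placed in a zero-one matrix of unspecified size, if every row and every
column must receive at least one of them?} Following Cameron, Prellberg and
Stark~\cite{classes}, we call such a matrix an \emph{incidence matrix}. We
write $F(n)$ for the number of incidence matrices with $n\ge1$ ones; this is
the function $F_{1111}(n)$ of~\cite{classes}.

For example, $F(3)=24$: there is one matrix of each of the shapes $1\times3$
and $3\times1$, there are four of shape $2\times2$, and there are six of each
of the shapes $2\times3$, $3\times2$ and $3\times3$. Further values, taken
from~\cite{classes}, appear in Table~\ref{values}; the sequence is A101370
in~\cite{oeis}.

\begin{table}[htbp]
\caption{\label{values}Some values of $F(n)$}
\[
\begin{array}{||c||r|r|r|r|r|r|r|r||}
\hline
n & 1 & 2 & 3 & 4 & 5 & 6 & 7 & 8\\
\hline
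F(n) & 1 & 4 & 24 & 196 & 2016 & 24976 & 361792 & 5997872\\
\hline
\end{array}
\]
\end{table}

The same numbers count labelled bipartite graphs by edges, labelled
hypergraphs by weight, and orbits of a certain product action of permutation
groups; see~\cite{cgm,classes}. They occur more recently, as the numbers of
binary Burge matrices, in the work of Cerbai and Claesson~\cite{CC}.

\section{The asymptotics of $F(n)$}

Logarithms are natural, and $a_n\sim b_n$ means that $a_n/b_n\to1$ as
$n\to\infty$. The following is the main theorem of~\cite{classes}
(Theorem~2.1 there).

\begin{theorem}[Cameron, Prellberg, Stark]\label{main}
\[
F(n)\sim\frac{n!}{4}\,\ee^{-\frac12(\log2)^2}\,\frac{1}{(\log2)^{2n+2}}\;.
\]
\end{theorem}

Its authors give three proofs, in full in~\cite{enum}. The first establishes a
Poisson limit for pairs of random preorders by the method of moments. The
second estimates an alternating sum over permutations, divided into three
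classes. The third starts from the series in Proposition~\ref{series} below,
restricts it to a window around its largest terms, and bounds the tails. All
three also need the asymptotics of the number of total preorders on $n$
points~\cite{Bar}.

Our proof is closest to the third. From it we take the series, which is also
due to Maia and M\'endez~\cite{MM}, and the idea of dividing a falling
factorial by a power to obtain a bounded quantity. The sketch of that proof
in~\cite{classes} approximates the series by an integral and applies the
saddle point method. The new step here is to pass to an integral
\emph{exactly}, by putting the rounding errors into the bounded quantity,
where they cancel in the limit. We then need no preorders, no tail estimates
and no Stirling's formula. The only results quoted are the strong law of
large numbers and the bounded convergence theorem. (Absorbing a factorial into
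a gamma density is itself a standard device; see \cite[Lemma~3.4]{DW} for a
recent use with permanents.)

We first prove the known series, so that the argument is complete.

\begin{prop}\label{series}
\[
F(n)=\sum_{k,l\ge0}2^{-k-l-2}\binom{kl}{n}.
\]
\end{prop}

\begin{pf}
Give each $k\times l$ zero-one matrix with $n$ ones the weight $2^{-k-l-2}$,
so that the right-hand side is the total weight. Each of these matrices arises
in just one way by inserting zero rows and columns into an incidence matrix.
An $i\times j$ incidence matrix has $i+1$ gaps for new rows and $j+1$ gaps for
new columns, counting the ends. The weight of the enlarged matrix is the
product over all gaps of $2^{-g-1}$, where $g$ is the number of insertions in
the gap. So each incidence matrix accounts for total weight
$\bigl(\sum_{g\ge0}2^{-g-1}\bigr)^{i+j+2}=1$.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{main}]
Put $a=\log2$. Take two independent sequences of independent exponential random
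variables of mean $1/a$, and let $X_n$ and $Y_n$ be the sums of their first
$n+1$ terms. Then $X_n$ and $Y_n$ are independent, and each has the gamma
density
\[
f_n(x)=\frac{a^{n+1}}{n!}\,x^n2^{-x}\qquad(x>0).
\]
For $x,y>0$ write $x=k+u$ and $y=l+v$, where $k,l$ are integers and
$0\le u,v<1$, and define
\[
R_n(x,y)=2^{u+v}\prod_{j=0}^{n-1}\frac{kl-j}{xy}.
\]
Either one factor of the product is zero or all lie in $(0,1]$, so
$0\le R_n\le4$. The function
\[
R_n(x,y)f_n(x)f_n(y)=\frac{a^{2n+2}}{n!}\,2^{-k-l}\binom{kl}{n}
\]
depends only on $k$ and $l$. Integrating it over each unit square and using
Proposition~\ref{series}, we obtain
\begin{equation}\label{exact}
\E\,R_n(X_n,Y_n)=\frac{4a^{2n+2}}{n!}\,F(n).
\end{equation}
We must show that this expectation tends to $\ee^{-a^2/2}$.

Suppose that $x,y\ge n\ge6$. Since $kl=(x-u)(y-v)$, the $j$th factor of the
product is $1-\epsilon_j$, where
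\[
\epsilon_j=\frac ux+\frac vy+\frac{j-uv}{xy},\qquad|\epsilon_j|\le\frac3n.
\]
Summing $\log(1-\epsilon_j)=-\epsilon_j+O(n^{-2})$ over $j$ gives, with an
absolute implied constant,
\begin{equation}\label{logR}
\log R_n(x,y)=u\Bigl(a-\frac nx\Bigr)+v\Bigl(a-\frac ny\Bigr)
-\frac{n^2}{2xy}+O\Bigl(\frac1n\Bigr).
\end{equation}
By the strong law of large numbers, $n/X_n\to a$ and $n/Y_n\to a$ almost
surely. As $a<1$, the estimate (\ref{logR}) then applies at $(X_n,Y_n)$ for all
large $n$. Its first two terms tend to $0$, because $0\le u,v<1$, and so
$R_n(X_n,Y_n)\to\ee^{-a^2/2}$ almost surely. By bounded convergence, the
expectation in (\ref{exact}) has the same limit.
\end{pf}

\section{The error term}

The proof of Theorem~\ref{main} is complete, and this section is a supplement.
We show that the two limit theorems can be replaced by a direct calculation
from (\ref{exact}) and (\ref{logR}), which also gives a rate of convergence.

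\begin{prop}
The ratio of the two sides in Theorem~\ref{main} is $1+O(1/n)$.
\end{prop}

\begin{pf}
Let $n\ge6$, and put $s=n/x-a$ and $t=n/y-a$. Uniformly for all $x,y>0$, we have
\begin{equation}\label{linear}
\ee^{a^2/2}R_n(x,y)=1-\Bigl(u+\frac a2\Bigr)s-\Bigl(v+\frac a2\Bigr)t
+O\Bigl(s^2+t^2+\frac1n\Bigr).
\end{equation}
Indeed, if $x,y\ge n$, then $|s|,|t|<1$, and this follows by exponentiating
(\ref{logR}). Otherwise $s^2+t^2\ge(1-a)^2$, and every term in (\ref{linear})
is $O(s^2+t^2)$.

Now take $(x,y)=(X_n,Y_n)$. The integral
$\int_0^\infty x^m2^{-x}\dd x=m!/a^{m+1}$ gives
\[
\E\,s=0,\qquad\E\,s^2=\E\,\frac{n}{X_n^2}=\frac{a^2}{n-1}.
\]
Also $f_n'=sf_n$ and $f_n''=(s^2-n/x^2)f_n$. As a function of $x$, the quantity
$(u^2-u)/2$ is continuous, vanishes at the integers, is at most $1/8$ in
absolute value, and has derivative $u-\frac12$ away from the integers. Using
$\E\,s=0$ and integrating by parts, we find
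\[
\E\Bigl[\Bigl(u+\frac a2\Bigr)s\Bigr]
=\int_0^\infty\Bigl(u-\frac12\Bigr)f_n'(x)\dd x
=-\int_0^\infty\frac{u^2-u}{2}\,f_n''(x)\dd x.
\]
This is at most $\frac18\E(s^2+n/X_n^2)=O(1/n)$ in absolute value. The same
estimates hold for $v$ and $t$. So (\ref{linear}) has expectation $1+O(1/n)$,
and the result follows from (\ref{exact}).
\end{pf}

\end{document}
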